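\documentclass[12pt,letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{claim}[definition]{Claim}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ps}{\mathrm{ps}}
\newcommand{\vol}{\operatorname{vol}}

\title{Maximum size of an independent set in arrangements of pseudolines and hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\alpha^{\ps}(n)$ be the largest integer such that every simple arrangement of $n$ pseudolines has $\alpha^{\ps}(n)$ members that do not include all the sides of any cell. We show that $\alpha^{\ps}(n)=n^{1/2+o(1)}$, using a balanced supersaturation result for nearly concurrent triples of lines. This settles, up to a factor $n^{o(1)}$, the pseudoline versions of the cell-coloring problem and of Erd\H{o}s's general position problem. We also improve the upper bound to $n^{2/3+o(1)}$ for straight lines and to $n^{3/(d+2)+o(1)}$ for hyperplanes in $\R^d$.
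\end{abstract}

\section{Introduction}\label{sec:int}

An \emph{arrangement of pseudolines} is a finite family of graphs of continuous functions $\R\to\R$, any two of which meet exactly once and cross there. It is \emph{simple} if no three members have a common point. An arrangement of hyperplanes in $\R^d$ is \emph{simple} if any $d$ members meet in exactly one point and no $d+1$ have a common point. In both settings, a \emph{cell} is a component of the complement, and a subfamily is \emph{independent} if no cell is bounded only by its members. The \emph{chromatic number} is the least number of independent subfamilies that cover the arrangement. See~\cite{FG} for background.

Let $\alpha(n,d)$ be the largest integer such that every simple arrangement of $n$ hyperplanes in $\R^d$ has an independent subfamily of that size. Bose et al.~\cite{Bose} asked how large the chromatic number of $n$ lines can be. They proved that it is always $O(\sqrt n)$ and can be $\Omega(\log n/\log\log n)$. Ackerman, Pach, Pinchasi, Radoi\v{c}i\'c, and T\'oth~\cite{APPRT} improved the upper bound to $O(\sqrt{n/\log n})$ and related the question to a problem of Erd\H{o}s~\cite{Erdos}. In dual form, Erd\H{o}s asked for the largest $g(n)$ such that any $n$ lines in the projective plane, no four concurrent, include $g(n)$ lines with no three concurrent. Opening each triple point into a small triangle shows that $\alpha(n,2)\le g(n)$.

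F\"uredi~\cite{Furedi} proved $\Omega(\sqrt{n\log n})\le g(n)=o(n)$, and Balogh and Solymosi~\cite{BSol} proved $g(n)\le n^{5/6+o(1)}$. Recently, Roche-Newton~\cite{RN} obtained the exponent $4/5$ when many lines may be parallel, which gives $\alpha(n,2)\le n^{4/5+o(1)}$. In higher dimensions, Cardinal, T\'oth, and Wood~\cite{CTW} proved $\alpha(n,d)=\Omega((n\log n)^{1/d})$. The upper bounds that follow from the point sets of Suk and Zeng~\cite{SZ} have exponents above $1/2$ for every $d$.

The exponent $1/2$ in the planar lower bounds uses only the fact that two lines cross once, so it holds for pseudolines too. Let $\alpha^{\ps}(n)$ and $g^{\ps}(n)$ be the analogues of $\alpha(n,2)$ and $g(n)$ for pseudolines, and let $\chi^{\ps}(n)$ be the maximum chromatic number of a simple arrangement of $n$ pseudolines. To our knowledge, no constructions better than the straight ones were known. Our main result is that $1/2$ is the correct exponent.

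\begin{theorem}\label{thm:pseudo}
Each of $\alpha^{\ps}(n)$, $g^{\ps}(n)$, and $\chi^{\ps}(n)$ is $n^{1/2+o(1)}$.
\end{theorem}

The problems above were posed for straight lines and hyperplanes, and in that form we do not settle them. We do improve the upper bounds on $\alpha(n,d)$, and we show that the exponent has order $1/d$.

\begin{theorem}\label{thm:straight}
We have
\begin{enumerate}[(i)]
\item $\alpha(n,2)=O(n^{2/3}\log^2n)$, so some simple arrangement of $n$ lines has chromatic number $\Omega(n^{1/3}/\log^2n)$;
\item $\alpha(n,d)=O(n^{3/(d+2)}\log^2n)$ for every fixed $d\ge3$.
\end{enumerate}
\end{theorem}

Both theorems rest on the following form of balanced supersaturation.

\begin{definition}
An $r$-uniform hypergraph $\mH$ on a set $V$ is \emph{$(K,f,\eps)$-balanced} if, for every $U\subseteq V$ with $|U|\ge\eps|V|$, there is a random edge $\mathbf e$ of $\mH[U]$ such that
\[
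\P[\sigma\subseteq\mathbf e]\le K f^{|\sigma|-1}/|U|^{|\sigma|}\qquad\text{for every nonempty }\sigma\subseteq U.
\]
\end{definition}

\begin{claim}\label{clm:transfer}
For every $r\ge3$ there is a constant $C$ with the following property. Let $\mH$ be a $(K,f,\eps)$-balanced $r$-uniform hypergraph on $N$ vertices, where $K\ge1$, $f\ge CK$, and $\eps N\ge CKf\log N$. If $s$ vertices are chosen uniformly and independently, then they contain no edge with probability at most $\eps^s\exp(CKf\log^2N)$.
\end{claim}

The idea behind our random edges comes from Balogh and Luo~\cite{BL}, who studied points in general position in a random subset of $\mathbb F_q^3$. They keep each degenerate tuple with probability inversely proportional to the number of points on its flat, and they choose the construction according to the dimension in which the degeneracy occurs. We use the same weights, with thin tubes in place of flats, and for pseudolines we choose the construction according to the \emph{scale} at which the degeneracy occurs. Keller~\cite{Keller} recently used random lines and hyperplanes, thin tubes, and containers to bound the Hadwiger--Debrunner numbers, and we work in her random model. She also describes a result of Chen, Ge, and Shu that reaches the exponent of Theorem~\ref{thm:straight}(i) in that piercing problem. The additional difficulty here is that a nearly concurrent tuple need not bound a cell, because other members of the arrangement may cut through it.

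Section~\ref{sec:bal} contains the supersaturation result for pseudolines. Claim~\ref{clm:transfer} and Theorem~\ref{thm:pseudo} are proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:straight} in Section~\ref{sec:straight}. Section~\ref{sec:con} discusses what remains open.

\textbf{Notation.}
We write $[n]=\{1,\dots,n\}$, and $\log$ is the natural logarithm. A hypergraph $\G$ has $v(\G)$ vertices and $e(\G)$ edges, and $\Delta_i(\G)$ is the largest number of edges containing a given $i$-set. Throughout, $n$ is sufficiently large, and implicit constants may depend on the fixed parameters $\eta$, $d$, and $r$.

\section{Balanced supersaturation lemma for pseudolines}\label{sec:bal}

We identify the line $y=ax+b$ with the point $(a,b)$. A triple of lines will be an edge if the lines nearly meet, where the tolerance grows as their slopes get closer. We will split any large set of lines into pieces, each of which is dense at one scale and spread out at all finer scales. This step is a form of Wolff's two-ends reduction~\cite{Wolff}.

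Fix $\eta\in(0,1/10)$ and let
\[
\Lambda=\lceil\log n\rceil,\qquad \Gamma=\Lambda^{3/\eta},\qquad J=\left\lfloor\tfrac{1-\eta}{2}\log_2n\right\rfloor .
\]
For $0\le j\le J$, let
\[
w_j=\frac{2^j}{n},\qquad g_j=\frac{2^{-j}}{2\Gamma\Lambda},\qquad \delta_j=\frac{5w_j}{g_j}=10\Gamma\Lambda\,2^jw_j .
\]
Note that $2^jw_j\le n^{-\eta}$. Cut $[0,1]$ into $2(J+1)$ \emph{windows} of equal length, and label them by the pairs $(j,\pi)$ with $0\le j\le J$ and $\pi\in\{0,1\}$. If the window $(j,\pi)$ has left endpoint $x_0$, then its \emph{stations} are $x_0+\delta_j,\dots,x_0+T_j\delta_j$, where $T_j=\lfloor 1/(2(J+1)\delta_j)\rfloor-1$. Thus the stations and endpoints of this window are at least $\delta_j$ apart, and
\begin{equation}\label{eq:T}
1/T_j=O(\Lambda\delta_j).
\end{equation}

Let $Q=2^{\lceil10\log_2n\rceil}$ and $V=\{0,1/Q,\dots,(Q-1)/Q\}^2$, and write $\mu(X)=|X\cap V|/|V|$. A \emph{$j$-interval} is an interval $[k2^{-j},(k+1)2^{-j})\subseteq[0,1)$ with $k$ an integer, and its \emph{parity} is that of $k$. A \emph{$j$-square} is a product of two $j$-intervals. Given a station $x$ of the window $(j,\pi)$, a $j$-interval $A$, and an integer $k$, the set
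\[
\{(a,b): a\in A,\ kw_j\le ax+b<(k+1)w_j\}
\]
is a \emph{tube} of level $j$ at $x$. It is \emph{active} if $A$ has parity $\pi$. Three of its points are \emph{separated} in it if their slopes pairwise differ by more than $2^{-j}/\Gamma$. Let $\mH$ be the $3$-uniform hypergraph on $V$ whose edges are the triples that are separated in some active tube.

\begin{lemma}[Balanced supersaturation]\label{lem:bal}
The hypergraph $\mH$ is $(K,f,\eps)$-balanced with $K=O(\Gamma\Lambda^2)$, $f=n^{(1+\eta)/2}$, and $\eps=2n^{-1/2+\eta}$.
\end{lemma}

\begin{proof}
Let $U\subseteq V$ with $\mu(U)\ge\eps$. For $0\le i\le\log_2Q$, let $\theta_i=\frac12\mu(U)2^{-(1+\eta)i}$. From $2^J\le n^{(1-\eta)/2}$ we get
\begin{equation}\label{eq:theta}
\theta_j\ge n^{-1+\eta}\qquad\text{for }j\le J.
\end{equation}

\begin{claim}\label{clm:pieces}
There are disjoint subsets of $U$, called \emph{pieces}, that cover at least half of $U$ and have the following property. Each piece $W$ has a \emph{level} $j\le J$ such that $W$ lies in a $j$-square, $\mu(W)\ge\theta_j$, and $\mu(W\cap B)<\theta_i$ for every $i$-square $B$ with $j<i\le\log_2Q$.
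\end{claim}

\begin{proof}
Start with $U'=U$, and call an $i$-square $B$ \emph{heavy} if $\mu(U'\cap B)\ge\theta_i$. While there is a heavy square, take a heavy $j$-square $B$ with $j$ as large as possible, declare $U'\cap B$ a piece of level $j$, and remove it from $U'$. At the end the unit square is not heavy, so $\mu(U')<\mu(U)/2$. A heavy $j$-square satisfies $4^{-j}\ge\theta_j$. Hence $2^{(1-\eta)j}\le n^{1/2-\eta}\le n^{(1-\eta)^2/2}$, which gives $j\le J$.
\end{proof}

Let $W$ be a piece of level $j$. Its slopes lie in a single $j$-interval, of parity $\pi$ say. By the \emph{stations of $W$} we mean those of the window $(j,\pi)$. At these stations, every tube that meets $W$ is active.

\begin{claim}\label{clm:close}
Let $u=(a,b)\in W$, and let $x$ be a uniformly random station of $W$. Let $X$ be the set of $(a',b')\in W$ that lie in the same tube as $u$ at $x$ and satisfy $|a'-a|\le2^{-j}/\Gamma$. Then $\E[\mu(X)]=O(\theta_j2^jw_j/\Lambda)$.
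\end{claim}

\begin{proof}
The points of $X$ with $|a'-a|\le w_j$ have $|b'-b|\le2w_j$. They contribute $O(w_j^2)=O(2^jw_j/n)$, which is small enough by~\eqref{eq:theta}.

Group the other points by the integer $i$ with $2^{-i-1}<|a'-a|\le2^{-i}$. Then $\Gamma2^{j-1}<2^i<1/w_j$, and in particular $j<i\le\log_2Q$. Such a point can share a tube with $u$ only if $|b'-b|\le2^{1-i}$. So the relevant points lie in $O(1)$ $i$-squares, and their total measure is $O(\theta_i)$ by Claim~\ref{clm:pieces}. Each of them shares a tube with $u$ at no more than $1+4\cdot2^iw_j/\delta_j$ stations. Since $\delta_j\le20\Lambda2^iw_j$, by~\eqref{eq:T} this is a proportion $O(\Lambda^22^iw_j)$ of the stations. The total contribution of these points is therefore
\[
O(\Lambda^2w_j)\sum_{i:\,2^{i-j}>\Gamma/2}2^i\theta_i
=O(\Lambda^2w_j2^j\theta_j)\sum_{i:\,2^{i-j}>\Gamma/2}2^{-\eta(i-j)}
=O(\Lambda^2\Gamma^{-\eta}\theta_j2^jw_j).
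\]
As $\Gamma^\eta=\Lambda^3$, the claim follows.
\end{proof}

We now construct the random edge. Choose $u_1$ uniformly from the union of the pieces. Let $W$ be its piece, and let $j$ be the level of $W$. Choose a station $x$ of $W$ uniformly, and let $Z$ be the tube at $x$ that contains $u_1$. Finally, choose $u_2$ and $u_3$ uniformly and independently from $W\cap Z$. Given $W$, $x$, and $Z$, the three points are independent and uniform in $W\cap Z$, so they are exchangeable.

Call $Z$ \emph{rich} if $\mu(W\cap Z)\ge\mu(W)2^jw_j/40$. The heights at $x$ of the lines in $W$ lie in an interval of length $2^{1-j}$. Hence at most $2^{1-j}/w_j+2\le4/(2^jw_j)$ tubes at $x$ meet $W$, and $Z$ is rich with probability at least $9/10$. By Claim~\ref{clm:close} and $\mu(W)\ge\theta_j$, the probability that $Z$ is rich and the slopes of $u_1,u_2$ differ by at most $2^{-j}/\Gamma$ is $O(1/\Lambda)$. By exchangeability, the event $\mathcal E$ that $Z$ is rich and $u_1,u_2,u_3$ are separated in $Z$ has probability at least $1/2$. Let $\mathbf e$ be $\{u_1,u_2,u_3\}$ conditioned on $\mathcal E$.

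It remains to bound $\P[\mathcal E\text{ and }u_k=z_k\text{ for all }k\le i]$ for given $z_1,\dots,z_i\in U$. For $i=1$, it is at most $2/|U|$. Let $i\in\{2,3\}$, and note that $z_1$ determines $W$ and $j$. We may assume that the slopes of $z_1,z_2$ differ by more than $2^{-j}/\Gamma$. Their heights are then within $w_j$ of each other only on an interval of length less than $2\Gamma2^jw_j<\delta_j$. So at most one station is possible, and by~\eqref{eq:T} it is chosen with probability $O(\Gamma\Lambda^22^jw_j)$. A rich tube contains at least $|U|2^{-\eta j}w_j/80$ points of $W$. Thus the probability is at most
\[
O\left(\frac{\Gamma\Lambda^22^jw_j}{|U|}\right)\left(\frac{80\cdot2^{\eta j}}{|U|w_j}\right)^{i-1}
=\begin{cases}
O(\Gamma\Lambda^2)\,2^{(1+\eta)j}/|U|^2&\text{if }i=2,\\[2pt]
O(\Gamma\Lambda^2)\,n2^{2\eta j}/|U|^3&\text{if }i=3.
\end{cases}
\]
Since $2^j\le n^{1/2}$, we have $2^{(1+\eta)j}\le f$ and $n2^{2\eta j}\le f^2$. Conditioning on $\mathcal E$ and summing over the orderings of $\sigma$ cost only a constant factor.
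\end{proof}

\section{Proofs of Claim~\ref{clm:transfer} and Theorem~\ref{thm:pseudo}}\label{sec:proof}

We need the Chernoff bounds: if $Y$ is a sum of independent random variables with values in $[0,1]$ and $\E[Y]\le h$, then $\P[Y\ge2h]\le e^{-h/3}$ and $\P[Y\le\E[Y]/2]\le e^{-\E[Y]/8}$. We also need the container method~\cite{BMS,ST}. The next lemma is an immediate consequence of Theorem~1.1 of Balogh and Samotij~\cite{BSam}.

\begin{lemma}\label{lem:container}
Let $\G$ be a nonempty $r$-uniform hypergraph. Let $q\in(0,1)$ and $L>0$ satisfy $q\,v(\G)\ge10^8r^6L$ and
\[
\Delta_i(\G)\le L\left(\frac{q}{10^6r^5}\right)^{i-1}\frac{e(\G)}{v(\G)}\qquad\text{for all }i\in[r].
\]
Then there are at most $(v(\G)+1)^{q\,v(\G)}$ sets, each of size at most $(1-(10^3r^4L)^{-1}+q)\,v(\G)$, such that every independent set of $\G$ lies in one of them.
\end{lemma}

\begin{proof}[Proof of Claim~\ref{clm:transfer}]
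Let $|U|\ge\eps N$, $\tau=f/|U|$, and $M=|U|/(K\tau^{r-1})$. Form a hypergraph $\G$ on $U$ by keeping each edge $e$ of $\mH[U]$ independently with probability $M\,\P[\mathbf e=e]\le1$. The expected number of edges is $M$, and an $i$-set has expected degree at most $\tau^{i-r}$. We have $1/\tau\ge CK\log N$. So for large $C$, the Chernoff bounds and a union bound give an outcome with $e(\G)\ge M/2$ and $\Delta_i(\G)\le2\tau^{i-r}$ for all $i\in[r]$; the case $i=r$ is trivial.

Lemma~\ref{lem:container} now applies with $L=4K$ and $q=10^6r^5\tau$. It covers the independent sets of $\mH[U]$ by $\exp(O(f\log N))$ sets of size at most $(1-\Omega(1/K))|U|$. Start from $U=V(\mH)$, and repeat this step on every set of size at least $\eps N$. After $O(K\log N)$ rounds, the independent sets of $\mH$ are covered by $\exp(O(Kf\log^2N))$ sets of size less than $\eps N$. Each of these contains all $s$ random vertices with probability at most $\eps^s$.
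\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pseudo}]
We use the notation of Section~\ref{sec:bal}. Let $s=\lceil n^{1/2+2\eta}\rceil$.

\begin{claim}\label{clm:sample}
There are a set $P\subseteq V$ of $n$ points and a selection of triples of $P$ such that
\begin{enumerate}[(i)]
\item every tube contains fewer than $\Lambda$ points of $P$;
\item each triple is selected for an active tube in which it is separated, and at most one triple is selected for each tube;
\item every $s$ points of $P$ include a selected triple.
\end{enumerate}
\end{claim}

\begin{proof}
Choose $n$ points of $V$ uniformly and independently. With high probability they are distinct. Only $n^{O(1)}$ tubes meet $V$, and each has measure at most $2/n$. A given tube receives at least $\Lambda$ points with probability at most $2^\Lambda/\Lambda!=n^{-\omega(1)}$, so (i) holds with high probability.

Let $s_0=\lceil n^{1/2+\eta}\log n\rceil$. By Lemma~\ref{lem:bal} and Claim~\ref{clm:transfer}, the probability that some $s_0$ of the points contain no edge of $\mH$ is at most
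\[
\binom n{s_0}\eps^{s_0}\exp(O(Kf\log^2n))\le\left(\frac{2e}{\log n}\right)^{s_0}e^{o(s_0)}=o(1).
\]
Fix a set $P$ for which none of these failures occurs. Then every $2s_0$ points of $P$ span at least $s_0$ edges. Averaging over the $2s_0$-subsets shows that every $s$-set $S\subseteq P$ spans at least $s^3/(8s_0^2)\ge sn^\eta$ edges. By (i), there are at least $sn^\eta/\Lambda^3$ active tubes in which some triple of $S$ is separated.

For each active tube that has a separated triple of $P$, select one such triple uniformly, independently of the other tubes. The probability that no triple of $S$ is selected is at most $\exp(-sn^\eta/\Lambda^6)<n^{-s}$. A union bound over $S$ gives (iii).
\end{proof}

Increase both coordinates of every point of $P$ by tiny generic amounts. This changes neither the tubes that contain a point nor the separation of a selected triple. The resulting lines form a simple arrangement, with no crossing above a station or an endpoint of a window. We now bend them.

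\begin{claim}\label{clm:bend}
The lines of $P$ can be replaced by piecewise linear pseudolines so that every selected triple has a common point, and no other triple does.
\end{claim}

\begin{proof}
Fix a station $x$ of the window $(j,\pi)$ and an integer $k$. Consider the lines whose height at $x$ lies in $[kw_j,(k+1)w_j)$. List them by slope, and cut the list wherever two consecutive slopes differ by at least $g_j$. We call the resulting blocks \emph{runs}.

A run has fewer than $2\Lambda$ lines. Otherwise $2\Lambda$ of its lines would have slopes within $2\Lambda g_j<2^{-j}$ of each other, so they would lie in two tubes, contrary to Claim~\ref{clm:sample}(i). Hence the slopes in a run differ by less than $2\Lambda g_j=2^{-j}/\Gamma$. Distinct $j$-intervals of the same parity are at least $2^{-j}$ apart, so a run meets at most one active tube at $x$. It follows that a run contains at most one line from the triples selected at $x$.

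We can therefore give these lines new heights in $(kw_j,(k+1)w_j)$ with three properties: the vertical order within each run is preserved, the three lines of each triple selected at $x$ get the same height, and no other heights coincide. Indeed, first give the selected triples different heights, and then place the rest of each run in order. Do this for all $x$ and $k$, choosing the heights generically subject to these conditions. Keep the original heights at the endpoints of the windows, interpolate linearly, and leave the lines unchanged outside $[0,1]$.

Consider two curves over the window $(j,\pi)$.

\textbf{Case 1:} The slopes of the original lines differ by less than $g_j$.

At each station, the two lines lie either in different intervals $[kw_j,(k+1)w_j)$ or in the same run. In both situations their order is preserved. So the difference of the two curves has the same sign as the difference of the two lines at every station and endpoint.

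\textbf{Case 2:} The slopes of the original lines differ by at least $g_j$.

Between consecutive stations or endpoints, the difference of the two lines changes by at least $g_j\delta_j=5w_j$. Each of the four heights involved has moved by less than $w_j$. So the difference of the two curves is strictly monotone on the window, and its values at the endpoints are unchanged.

In both cases the curves meet over the window if and only if the lines do, and then they meet once and cross. Hence the curves form an arrangement of pseudolines.

Above the stations, exactly the selected triples are concurrent. Above the endpoints of the windows and outside $[0,1]$, no triple is. Suppose that three curves meet strictly between two consecutive stations or endpoints. No two of them have equal heights at either end of this interval, since two curves meet only once. At least one end is a station, and the concurrency imposes a nontrivial linear equation on their three heights there. The generic choice excludes this.
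\end{proof}

In the arrangement of Claim~\ref{clm:bend}, no four pseudolines are concurrent, and every $s$ of them include three that are. Hence $g^{\ps}(n)<s$. At each triple point, move one of the three curves slightly, so that the three bound a small triangular cell. This gives a simple arrangement with no independent subfamily of size $s$. Thus $\alpha^{\ps}(n)<s$ and $\chi^{\ps}(n)>n/s$. Recall that $\eta$ can be taken arbitrarily small.

The opposite bounds follow from the usual greedy arguments (compare~\cite{Bose}). Suppose that no four pseudolines are concurrent, and let $I$ be a maximal subfamily with no three concurrent. Every other pseudoline passes through a crossing of $I$, and each crossing lies on at most one of them. Hence $n-|I|\le\binom{|I|}2$, and $g^{\ps}(n)=\Omega(\sqrt n)$.

Next, let $Y$ be any subfamily of a simple arrangement, and let $I$ be a maximal independent subset of $Y$. Each $\ell\in Y\setminus I$ bounds a cell whose other sides all lie on members of $I$, and this cell determines $\ell$. The cell has either a vertex at a crossing of $I$ or an unbounded side on a member of $I$. There are $O(|I|^2)$ such cells, so $|I|=\Omega(\sqrt{|Y|})$. This gives $\alpha^{\ps}(n)=\Omega(\sqrt n)$, and removing such sets repeatedly gives $\chi^{\ps}(n)=O(\sqrt n)$.
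\end{proof}

\section{Proof of Theorem~\ref{thm:straight}}\label{sec:straight}

Hyperplanes cannot be bent, so we need another way to obtain cells. Suppose that members of a subfamily $S$ bound a simplex that meets no hyperplane outside $S$. Then every cell inside this simplex is bounded only by members of $S$. For each candidate $S$, we will therefore expose the other hyperplanes first, and apply Claim~\ref{clm:transfer} to the tuples that they do not block.

\begin{proof}[Proof of Theorem~\ref{thm:straight}(i)]
Let $A=\lceil(100n)^{1/3}\rceil$, and let $V$ be the set of the $A^4$ lines $y=ax+b$ with $a\in[A]$ and $b\in[A^3]$. A \emph{node} is an integer point with $x\in[A^2]$. Choose $v_1,\dots,v_n\in V$ uniformly and independently.

Call $O\subseteq[n]$ \emph{thin} if, for every $v\in V$, there are at most $A^2/10$ indices $i\in O$ such that $v_i\ne v$ and $v_i$ meets $v$ at a node. At most $A^3$ lines of $V$ meet a given $v$ at a node, so the expected number of such indices is at most $n/A\le A^2/100$. By the Chernoff bound, with high probability $[n]$ is thin, and then so is every $O$.

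Fix $O$, and fix the lines $v_i$ with $i\in O$ so that $O$ is thin. Let $\mH_O$ consist of the triples of $V$ that pass through a common node lying on none of these lines. We claim that $\mH_O$ is $(K,A^2,2000/A)$-balanced for an absolute constant $K$.

Let $U\subseteq V$ with $|U|\ge2000A^3$. Choose $u_1\in U$ and $x\in[A^2]$ uniformly, and let $z$ be the node of $u_1$ above $x$. Choose $u_2,u_3$ uniformly and independently among the lines of $U$ through $z$. There are at most $2A^3$ possible heights, so with probability at least $9/10$ the node $z$ lies on at least $|U|/(20A^3)\ge100$ lines of $U$. In that case, the three lines are distinct with probability at least $97/100$. The probability that $z$ lies on some $v_i$ with $i\in O$ is at most $n/|U|+1/10$.

Hence, with probability at least $1/2$, the node $z$ lies on at least $|U|/(20A^3)$ lines of $U$ and $\{u_1,u_2,u_3\}\in\mH_O$. Condition on this event. Two distinct lines determine $x$. So a given line, pair, and triple appear with probability
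\[
O\left(\frac1{|U|}\right),\qquad O\left(\frac1{|U|A^2}\cdot\frac{A^3}{|U|}\right),\qquad\text{and}\qquad O\left(\frac1{|U|A^2}\cdot\frac{A^6}{|U|^2}\right),
\]
respectively. This proves that $\mH_O$ is balanced as claimed.

Let $s=\lceil A^2\log^2A\rceil$. For an $s$-set $S\subseteq[n]$, the lines indexed by $S$ are independent of those indexed by $O=[n]\setminus S$. By Claim~\ref{clm:transfer}, the probability that, for some $S$, the set $O$ is thin and the lines indexed by $S$ contain no edge of $\mH_O$ is at most
\[
\binom ns\left(\frac{2000}A\right)^se^{O(s)}\le\left(\frac{O(1)}{\log^2A}\right)^s=o(1).
\]
So there is an outcome in which every $S$ includes three distinct lines through a node that lies on no line indexed outside $S$. A sufficiently small generic perturbation makes the arrangement simple and turns each such triple into a triangle that meets no line outside $S$. Hence $\alpha(n,2)<s$.
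\end{proof}

For $d\ge3$, we need to know that random points rarely span a simplex of very small volume. Sharper estimates are known, see for example~\cite{Gressman}, but the following one suffices.

\begin{lemma}\label{lem:det}
Let $z_0,\dots,z_m$ be independent random points of $\R^m$ with a common density that is at most $D$. Then for all $t>0$,
\[
\P\big[\,|\det(z_1-z_0,\dots,z_m-z_0)|\le t/D\,\big]\le C_m\,t^{1/(m+1)^m},
\]
where $C_m$ depends only on $m$.
\end{lemma}

\begin{proof}
Condition on $z_0$, translate it to the origin, and let $p$ be the conditional probability. Take $m$ independent groups $X_1,\dots,X_m$, each consisting of $m+1$ independent samples. Applying Jensen's inequality once for each group shows that, with probability at least $p^{(m+1)^m}$, every transversal of the groups has determinant at most $t/D$ in absolute value.

Suppose that this happens, and let $Z_j=\sum_{z\in X_j}[0,z]$. The mixed volume of these zonotopes is $1/m!$ times the sum of the absolute values of the determinants of the transversals. By the Aleksandrov--Fenchel inequality, it is at least $\prod_j\vol(Z_j)^{1/m}$; see~\cite{Schneider}. So some $Z_j$ has volume at most $u=(m+1)^mt/D$, and then every $m$ points of $X_j$ have determinant at most $u$ in absolute value.

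Take $m$ points $y_1,\dots,y_m$ of $X_j$ for which this value is largest. Almost surely it is positive. By Cramer's rule, the remaining point lies in $\{\sum c_iy_i:|c_i|\le1\}$, a set of volume at most $2^mu$. Summing over $j$ and over the choice of the remaining point gives $p^{(m+1)^m}\le m(m+1)2^muD$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:straight}(ii)]
Let $m=d-1$. To $v=(a,b)\in[0,1)^m\times[0,1)$ we assign the graph of $h_v(x)=a\cdot x+b$, and we call $a$ its slope. In this proof, $\mu$ is Lebesgue measure. Choose $v_1,\dots,v_n\in[0,1)^d$ uniformly and independently. Almost surely the resulting arrangement is simple. Let
\[
f=n^{3/(d+2)},\qquad \eps=f/n=f^{-(d-1)/3},\qquad \delta=1/(100n).
\]
For $O\subseteq[n]$, say that $v$ is \emph{blocked} at $x\in[0,1]^m$ if $|h_v(x)-h_{v_i}(x)|\le\delta$ for some $i\in O$. Let $\beta_O(v)$ be the measure of the set of such $x$. Call $O$ \emph{thin} if $\mu(\{v:\beta_O(v)>1/10\})\le\eps/10$.

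\begin{claim}\label{clm:thin}
With high probability, every $O\subseteq[n]$ is thin.
\end{claim}

\begin{proof}
By monotonicity it suffices to consider $O=[n]$. Fix $v$, and let $\rho=(\log^2n)/n$. The probability that $\|v_i-v\|_\infty\le\rho$ for some $i$ is at most $n(2\rho)^d=o(\eps)$.

If $\|v_i-v\|_\infty>\rho$, then $\beta_{\{i\}}(v)\le4d\delta/\rho=O(1/\log^2n)$. Indeed, either some coordinate of the two slopes differs by more than $\rho/(2d)$, or $|h_v-h_{v_i}|\ge\rho/2>\delta$ on all of $[0,1]^m$. Moreover, $\E[\beta_{\{i\}}(v)]\le2\delta$. By the Chernoff bound, the sum of $\beta_{\{i\}}(v)$ over these indices exceeds $1/10$ with probability $e^{-\Omega(\log^2n)}$. Thus $\P[\beta_{[n]}(v)>1/10]=o(\eps)$ uniformly in $v$, and Markov's inequality finishes the proof.
\end{proof}

Partition $[0,1)^d$ into a set $V$ of cubes of side $n^{-10}$. Fix $O$, and fix the points $v_i$ with $i\in O$ so that $O$ is thin. We define a $(d+1)$-uniform hypergraph $\mH_O$ on $V$. A set of $d+1$ cubes is an edge if, whenever one point is taken from each cube and their hyperplanes form a simple arrangement, the simplex they bound meets no hyperplane indexed by $O$.

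\begin{claim}\label{clm:hyp}
The hypergraph $\mH_O$ is $(K,f,\eps)$-balanced, where $K$ depends only on $d$.
\end{claim}

\begin{proof}
Let $U\subseteq V$ with $|U|\ge\eps|V|$, and identify $U$ with the union of its cubes. Let $w=c_1\eps/n$, where the constant $c_1>0$ is chosen below. Choose $x\in[0,1]^m$ and $u_0\in U$ uniformly and independently, and let
\[
Z=\{v\in U:\lfloor h_v(x)/w\rfloor=\lfloor h_{u_0}(x)/w\rfloor\}.
\]
Choose $u_1,\dots,u_d$ uniformly and independently from $Z$. Given $x$ and $Z$, all $d+1$ points are independent and uniform in $Z$. For $I\subseteq\{0,\dots,d\}$ with $2\le|I|\le d$, let $\nu(I)$ be the $(|I|-1)$-dimensional volume of the simplex spanned by the slopes of the points $u_i$ with $i\in I$. Let $\mathcal E$ be the event that
\begin{enumerate}[(a)]
\item $\mu(Z)\ge\mu(U)w/(20d)$;
\item $u_0$ is not blocked at $x$;
\item $\nu(I)\ge c_0\max\{\eps,f^{1-|I|}\}$ for every such $I$.
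\end{enumerate}

We first show that $\P[\mathcal E]\ge1/2$ for a suitable $c_0=c_0(d)>0$. For each $x$ there are at most $2d/w$ possible sets $Z$, so (a) fails with probability at most $1/10$. Since $O$ is thin, (b) fails with probability at most $2/10$.

Suppose that (a) holds. The slope of a uniform point of $Z$ then has density at most $w/\mu(Z)\le20d/\eps$. By Lemma~\ref{lem:det}, with probability at least $19/20$ we have $\nu(I)=\Omega(\eps)$ whenever $|I|=d$. As the slopes are bounded, the same then holds for all smaller $I$. This gives (c) when $|I|-1\ge(d-1)/3$. For $1\le k<(d-1)/3$ and $0<c<1$, a slope lies within $c/f$ of the affine span of $k$ other slopes with probability $O((c/f)^{d-k}/\eps)=O(c)$. Taking $c$ small and multiplying the successive heights gives (c) for the remaining sets $I$, with a further failure probability of at most $1/20$. Hence $\P[\mathcal E]\ge1/2$.

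Suppose that $\mathcal E$ holds. By (c), the points $u_i$ lie in distinct cubes. Move each of them arbitrarily within its cube. Their heights at $x$ stay within $2w$ of $h_{u_0}(x)$, and every $d$ of their slopes still span a simplex of volume at least $c_0\eps/2$. By Cramer's rule, every $d$ of the hyperplanes meet within distance $O(w/\eps)=O(c_1/n)$ of the point $(x,h_{u_0}(x))$. If $c_1$ is small, then (b) shows that each hyperplane indexed by $O$ has all these vertices strictly on one side. So the $d+1$ cubes form an edge of $\mH_O$. Let $\mathbf e$ be this edge, conditioned on $\mathcal E$.

Fix $I\subseteq\{0,\dots,d\}$ with $|I|=i\ge1$, and fix values of the points indexed by $I$. By (a) and exchangeability, their joint density on the event $\mathcal E$ is at most
\[
\frac1{\mu(U)}\left(\frac{20d}{\mu(U)w}\right)^{i-1}\cdot\mu\big(\{x\in[0,1]^m:\text{their heights at $x$ are within $w$ of each other}\}\big).
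\]
For $i=1$ this is $1/\mu(U)$. For $2\le i\le d$, the last factor is $O(w^{i-1}/\nu(I))=O(w^{i-1}f^{i-1})$ by (c). For $i=d+1$, using only $d$ of the points shows that it is $O(w^{d-1}/\eps)$, which is $O(w^df^d)$ because $f^d\eps^2=n$. In every case the density is $O(f^{i-1}/\mu(U)^i)$. Integrating over $i$ given cubes gives $O(f^{i-1}/|U|^i)$, as required.
\end{proof}

Let $s=\lceil f\log^2n\rceil$. Apply Claims~\ref{clm:transfer} and~\ref{clm:hyp} to each $s$-set $S\subseteq[n]$, after conditioning on the points indexed by $O=[n]\setminus S$. The probability that, for some $S$, the set $O$ is thin and the cubes of the points indexed by $S$ contain no edge of $\mH_O$ is at most
\[
\binom ns\eps^se^{O(s)}\le\left(\frac{O(1)}{\log^2n}\right)^s=o(1).
\]
Together with Claim~\ref{clm:thin}, this shows that with high probability every $s$ of the hyperplanes include $d+1$ that bound a simplex missed by the other $n-s$. Hence $\alpha(n,d)<s$.
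\end{proof}

\section{Concluding remarks}\label{sec:con}

By Theorem~\ref{thm:pseudo}, a bound of the form $g(n)\ge n^{1/2+c}$ or $\alpha(n,2)\ge n^{1/2+c}$ cannot be proved by an argument that also applies to pseudolines. We do not know whether such a bound holds for straight lines. The exponent of $\alpha(n,2)$ now lies between $1/2$ and $2/3$, and we have not improved the bounds on $g(n)$.

The step that needs pseudolines is Claim~\ref{clm:bend}. A tube of level $j$ has height $2^j/n$, so typically about $2^j$ lines with very different slopes pass between the members of a selected triple. Bending moves the triple past these lines at no cost, and we see no way to imitate this with straight lines. For $d\ge3$, the exponent of $\alpha(n,d)$ lies between $1/d$ and $3/(d+2)$. Our argument loses a factor $\eps^2$ when the slopes of the hyperplanes through a typical point are nearly affinely dependent. It would be interesting to decide whether the exponent is $(1+o(1))/d$ as $d$ grows.

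\end{document}
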